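\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Assumption}{Assumption}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ftrue}{f^{\mathrm{o}}}
\newcommand{\fhat}{\widehat{f}}
\newcommand{\Fhat}{\widehat{F}}
\newcommand{\dx}{d_{\mathrm{x}}}
\newcommand{\Nb}{\bar{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calJ}{\mathcal{J}}
\allowdisplaybreaks

\title{The minimax rate of deep learning from a kernel perspective}
\author{Claude}
\date{Autonomous unpublished manuscript}

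\begin{document}
\maketitle

\begin{abstract}
We determine the minimax rate of regression in the integral form model of deep neural networks introduced by Suzuki (2017). Each internal layer of this model defines a kernel. If the eigenvalues of the $\ell$-th kernel are $O(j^{-1/s_\ell})$, the known bound on the squared error is $\sum_\ell n^{-1/(1+2s_\ell)}\log n$. We show that, with two or more internal layers, the correct rate is
\[
n^{-1/(1+s_*)},\qquad s_*=\max_\ell\,(s_\ell+s_{\ell+1}-s_\ell s_{\ell+1}),
\]
with no logarithmic factor. This is always faster than $n^{-1/2}$ and always slower than kernel regression with any one of the kernels. With one internal layer the correct rate is $(\log n/n)^{1/(1+s_2)}$. The upper bounds hold for every Lipschitz activation and every bounded input distribution. They are attained by a tempered Bayes estimator that knows neither the decay rates nor the input distribution, and up to a logarithm by a penalized empirical risk minimizer. The lower bounds hold for ReLU once the input dimension exceeds a constant depending on the decay rates, and some such condition is necessary. The main tool is an unbiased multilevel approximation of each node, which lets errors cancel across a layer.
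\end{abstract}

\section{Introduction}

A wide neural network can generalize well when the nodes in each layer are redundant. \citet{suzuki2017} turned this idea into a nonparametric theory. He wrote the true function as a network of infinite width, attached a kernel to each layer, and measured the size of the $\ell$-th layer by the degree of freedom $N_\ell(\lambda)$ of its kernel. About $N_\ell(\lambda)$ nodes reproduce the layer with squared error $\lambda$. Counting the weights between consecutive layers then gives, up to logarithms, the generalization error bound
\begin{equation}\label{eq:old}
\lambda+\frac1n\sum_\ell N_{\ell+1}(\lambda)\,N_\ell(\lambda)
\end{equation}
for empirical risk minimization and for a Bayes estimator.

When the eigenvalues decay as $j^{-1/s_\ell}$, he deduced the rate $\sum_\ell n^{-1/(1+2s_\ell)}\log n$. The best exponent that \eqref{eq:old} can give is $1/(1+\max_\ell(s_\ell+s_{\ell+1}))$. Kernel regression has the faster rate $n^{-1/(1+s)}$ \citep{caponnetto2007}. Moreover, if $s_\ell+s_{\ell+1}>1$, then \eqref{eq:old} is slower than the rate $n^{-1/2}$ associated with norm constraints alone. It is therefore natural to ask whether the product in \eqref{eq:old} is an artifact, and whether a deep network can be learned at the rate of its hardest kernel.

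In this paper we answer both questions. (i) The product in \eqref{eq:old} is too large. Up to logarithms it can be replaced by
\begin{equation}\label{eq:new}
N_{\ell+1}(\lambda)\;N_\ell\bigl(\lambda N_{\ell+1}(\lambda)\bigr).
\end{equation}
The reason is that a node in a layer of width $m$ only needs squared accuracy $m\lambda$, provided that the errors of the $m$ nodes are independent and centered. A nonlinear activation destroys centering, and we restore it by a multilevel construction. (ii) Under polynomial decay, \eqref{eq:new} has order $\lambda^{-(s_\ell+s_{\ell+1}-s_\ell s_{\ell+1})}$, and we prove that the resulting rate is minimax optimal up to a constant factor. So the kernel rate is not attainable. The optimal exponent involves adjacent pairs of layers, and it does not deteriorate further with depth. Table~\ref{tab:summary} summarizes the results.

\begin{table}[t]
\centering
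\caption{Squared $L_2$ error, up to constant factors. Logarithms are omitted in the first row. The last two entries of the right column have matching lower bounds (Theorem~\ref{th:lower}).}
\label{tab:summary}
\smallskip
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
 & \citet{suzuki2017} & This paper\\ \hline
General setting & $\lambda+\frac1n\sum_\ell N_{\ell+1}(\lambda)N_\ell(\lambda)$ & $\lambda+\frac1n\sum_\ell N_{\ell+1}(\lambda)N_\ell(\lambda N_{\ell+1}(\lambda))$\\ \hline
Polynomial decay, $L\ge3$ & $\sum_\ell n^{-1/(1+2s_\ell)}\log n$ & $n^{-1/(1+s_*)}$\\ \hline
Polynomial decay, $L=2$ & $n^{-1/(1+s_2)}\log n$ & $(\log n/n)^{1/(1+s_2)}$\\ \hline
\end{tabular}
\end{table}

\section{Integral representation of deep neural network}

We use the model of \citet{suzuki2017}. The data $\calD_n=(x_i,y_i)_{i=1}^n$ are i.i.d.\ with
\[
y_i=\ftrue(x_i)+\xi_i,\qquad x_i\sim P,\qquad \xi_i\sim N(0,\sigma^2),
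\]
where $P$ is a distribution on $\Real^{\dx}$, $\sigma>0$, and $\xi_i$ is independent of $x_i$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L_2(P)$, and $|\cdot|$ for the Euclidean norm.

Fix a depth $L\ge2$ and an activation $\eta:\Real\to\Real$. The nodes of layer $\ell$ form a probability space $(\calT_\ell,Q_\ell)$, with $\calT_1=\{1,\dots,\dx\}$ and $\calT_{L+1}=\{1\}$. Starting from $\phi_1(x,j)=x_j$, put
\[
F_\ell(x,\tau)=\int_{\calT_\ell}h_\ell(\tau,w)\phi_\ell(x,w)\,\dd Q_\ell(w)+b_\ell(\tau),\qquad
\phi_{\ell+1}(x,\tau)=\eta(F_\ell(x,\tau))
\]
for $\tau\in\calT_{\ell+1}$, where $h_\ell$ and $b_\ell$ are measurable. The true function is $\ftrue=F_L(\cdot,1)$.

\begin{Assumption}\label{ass:norm}
For all $\ell$ and $\tau$, $\|h_\ell(\tau,\cdot)\|_{L_2(Q_\ell)}\le R$ and $|b_\ell(\tau)|\le R_b$. The support of $P$ lies in $[-D_x,D_x]^{\dx}$. The function $\eta$ is $1$-Lipschitz and $\eta(0)=0$.
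\end{Assumption}

\citet{suzuki2017} also requires $\eta$ to be scale invariant, which our upper bounds do not need. Let $B_0=D_x$, $B_\ell=RB_{\ell-1}+R_b$ and $B=\max\{1,B_0,\dots,B_L\}$. By the Cauchy--Schwarz inequality, all $F_\ell$ and $\phi_\ell$ are bounded by $B$ on the support of $P$.

For $2\le\ell\le L$, the kernel of layer $\ell$ is $\int\phi_\ell(x,\tau)\phi_\ell(x',\tau)\,\dd Q_\ell(\tau)$. Its integral operator on $L_2(P)$ is
\[
T_\ell=\int\phi_\ell(\cdot,\tau)\otimes\phi_\ell(\cdot,\tau)\,\dd Q_\ell(\tau),
\]
with eigenvalues $\mu^{(\ell)}_1\ge\mu^{(\ell)}_2\ge\cdots$. The degree of freedom is $N_\ell(t)=\Tr[T_\ell(T_\ell+t)^{-1}]$. We put $\Nb_\ell=1+N_\ell$, and also $\Nb_1\equiv\dx+1$ and $\Nb_{L+1}\equiv1$. Then
\begin{equation}\label{eq:mono}
\Nb_\ell(t)\text{ is nonincreasing and }t\Nb_\ell(t)\text{ is nondecreasing,}
\end{equation}
and $N_\ell(t)\le B^2/t$ for $2\le\ell\le L$. The explicit rates use the following condition.

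\begin{Assumption}\label{ass:decay}
For $2\le\ell\le L$ there are $a_\ell>0$ and $s_\ell\in(0,1)$ such that $\mu^{(\ell)}_j\le a_\ell j^{-1/s_\ell}$ for all $j\ge1$.
\end{Assumption}

Comparison with an integral then gives $N_\ell(t)\le Ct^{-s_\ell}$ for all $t>0$. With $s_{L+1}=0$, define
\[
s_*=\max_{2\le\ell\le L}\,(s_\ell+s_{\ell+1}-s_\ell s_{\ell+1})=1-\min_{2\le\ell\le L}(1-s_\ell)(1-s_{\ell+1}).
\]
If $L=2$, then $s_*=s_2$. If $L\ge3$, then $\max_\ell s_\ell<s_*<\min\{1,\max_\ell(s_\ell+s_{\ell+1})\}$.

The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on $L,R,R_b,D_x,\sigma$ and, when Assumption~\ref{ass:decay} is in force, on $\dx$ and $(a_\ell,s_\ell)_\ell$.

\section{Finite approximation of the integral form}\label{sec:approx}

By a \emph{network} we mean a function
\[
f(x)=(W^{(L)}\eta(\cdot)+b^{(L)})\circ\dots\circ(W^{(2)}\eta(\cdot)+b^{(2)})\circ(W^{(1)}x+b^{(1)})
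\]
together with its finitely many parameters. Let $S(f)$ be the number of nonzero parameters. Define
\[
\Gamma(\lambda)=\sum_{\ell=1}^L\Nb_{\ell+1}(\lambda)\,
\min\Bigl\{\Nb_\ell(\lambda),\ \Nb_\ell\bigl(\lambda\Nb_{\ell+1}(\lambda)\bigr)\log^3\bigl(e\Nb_{\ell+1}(\lambda)\bigr)\Bigr\}.
\]

\begin{Theorem}[Sparse approximation]\label{th:approx}
Under Assumption~\ref{ass:norm}, for every $\lambda\in(0,1]$ there is a network $f^*$ with
\[
\|f^*-\ftrue\|^2\le C\lambda,\qquad S(f^*)\le C\,\Gamma(\lambda).
\]
Its $\ell$-th layer has at most $C\Nb_\ell(\lambda)$ nodes, and its parameters are bounded by $C\lambda^{-2}$. If Assumption~\ref{ass:decay} also holds, then $f^*$ can be chosen with $S(f^*)\le C\lambda^{-s_*}$.
\end{Theorem}

The proof is in Appendix~\ref{app:approx}. We describe the construction here, because it also defines our prior. Let
\[
p_k=2^{-k}(k+1)^{-2}\qquad(k\ge0).
\]
A \emph{unit} has weight vectors $V_k,V'_k$ $(k\ge0)$ and gates $\zeta_k\in\{0,1\}$ $(k\ge1)$, finitely many of which are nonzero. On input $z$ it returns
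\begin{equation}\label{eq:unit}
U(z)=\eta(V_0\cdot z)+\sum_{k\ge1}\frac{\zeta_k}{p_k}\bigl\{\eta(V_k\cdot z)-\eta(V'_{k-1}\cdot z)\bigr\}.
\end{equation}
We call a weight vector \emph{used} if it occurs in a term of \eqref{eq:unit} that is switched on. Given $m_\ell$ units $U_{\ell,i}$ and scales $c_{\ell,i}$ for each $2\le\ell\le L$, and an output vector $V$, set
\begin{equation}\label{eq:net}
z_1=(1,x),\qquad z_\ell=\bigl(1,c_{\ell,1}U_{\ell,1}(z_{\ell-1}),\dots,c_{\ell,m_\ell}U_{\ell,m_\ell}(z_{\ell-1})\bigr),\qquad f=V\cdot z_L.
\end{equation}
After expanding the units, $f$ is an ordinary network of depth $L$, in which a unit occupies $1+2\sum_k\zeta_k$ nodes.

Suppose that $V_k$ and $V'_k$ have the same law and approximate a target vector $v$ more accurately as $k$ grows, and that $\zeta_k\sim\mathrm{Bernoulli}(p_k)$. The expectation of \eqref{eq:unit} then telescopes to $\eta(v\cdot z)$. This is the debiasing device of \citet{rhee2015}, a randomized form of multilevel Monte Carlo \citep{heinrich2001,giles2008}. Accurate levels are expensive but rare. Both the variance and the expected cost of the unit turn out to be governed by level $0$, where squared accuracy $\lambda m_{\ell+1}$ suffices. This is the origin of \eqref{eq:new}.

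\section{Generalization error bounds}

\subsection{Notations}

Let $[f]=\max\{-B,\min\{f,B\}\}$ and $\beta=1/(4\sigma^2+2B^2)$. Any upper bounds on $\sigma$ and $B$ may be used in these definitions, at the price of larger constants. Put
\[
\epsilon_n^2=\begin{cases}n^{-1/(1+s_*)}&(L\ge3),\\ (\log n/n)^{1/(1+s_2)}&(L=2).\end{cases}
\]
Throughout, $n\ge3$.

\subsection{Empirical risk minimization}

Let $\mathcal F_n$ be the set of networks whose internal layers have width $n^3$ and whose parameters lie in $[-n^3,n^3]$. Let $\fhat=[\check f]$, where $\check f$ is a measurable minimizer over $\mathcal F_n$ of
\[
\sum_{i=1}^n\bigl(y_i-[f](x_i)\bigr)^2+22L\beta^{-1}S(f)\log n .
\]

\begin{Theorem}\label{th:erm}
Under Assumption~\ref{ass:norm}, for $n\ge\dx$,
\[
\EE\|\fhat-\ftrue\|^2\le C\inf_{1/n\le\lambda\le1}\Bigl\{\lambda+\frac{\Gamma(\lambda)\log n}{n}\Bigr\}.
\]
If Assumption~\ref{ass:decay} also holds, then $\EE\|\fhat-\ftrue\|^2\le C(\log n/n)^{1/(1+s_*)}$.
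\end{Theorem}

The proof is in Appendix~\ref{app:erm}. Since $\Gamma(\lambda)\le\sum_\ell\Nb_\ell(\lambda)\Nb_{\ell+1}(\lambda)$, this bound is never of larger order than that of \citet{suzuki2017}. It also requires no choice of widths.

\subsection{Bayes estimator}

The logarithm in Theorem~\ref{th:erm} pays for the positions and the digits of the weights. A Gaussian prior avoids this cost. Let $\pi(j)=1/(j(j+1))$ on the positive integers. The prior $\Pi$ on networks \eqref{eq:net} is defined by the following independent draws.
\begin{itemize}
\item The numbers of units $m_2,\dots,m_L$ and precisions $A_1,\dots,A_L$ have law $\pi$.
\item Each scale is $c_{\ell,i}=2^{1-J}$ with $J\sim\pi$, and each gate $\zeta_k$ is $\mathrm{Bernoulli}(p_k)$.
\item In a unit with input $z_\ell$, the used vectors $V_k$ and $V'_k$ are $N(0,2^{-k}A_\ell^{-1}I)$. The output vector is $N(0,A_L^{-1}I)$.
\end{itemize}
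Since $\sum_kp_k<\infty$, the network is finite almost surely. The prior depends only on $L$, $\dx$ and $\eta$. The tempered posterior and its mean are
\[
\Pi(\dd f\mid\calD_n)\propto\exp\Bigl(-\beta\sum_{i=1}^n(y_i-[f](x_i))^2\Bigr)\Pi(\dd f),\qquad
\fhat_\Pi=\int[f]\,\Pi(\dd f\mid\calD_n).
\]

\begin{Theorem}\label{th:bayes}
Under Assumptions~\ref{ass:norm} and~\ref{ass:decay},
\[
\EE\|\fhat_\Pi-\ftrue\|^2\le\EE\int\|[f]-\ftrue\|^2\,\Pi(\dd f\mid\calD_n)\le C\epsilon_n^2 .
\]
\end{Theorem}

The proof is in Appendix~\ref{app:bayes}. By Markov's inequality, the posterior contracts at rate $\epsilon_n$.

\subsection{Minimax lower bound}

Fix positive $R,R_b,D_x,(a_\ell)$ and exponents $(s_\ell)$. Let $\mathcal M(P)$ be the set of functions $\ftrue$ that have a representation satisfying Assumptions~\ref{ass:norm} and~\ref{ass:decay} for the input distribution $P$.

\begin{Theorem}\label{th:lower}
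Let $\eta(u)=\max\{u,0\}$. There is $d_0=d_0(s_2,\dots,s_L)$ such that, for every $\dx\ge d_0$, there is a distribution $P$ on $[-D_x,D_x]^{\dx}$ with
\[
\inf_{\fhat}\sup_{\ftrue\in\mathcal M(P)}\EE\|\fhat-\ftrue\|^2\ge c\,\epsilon_n^2\qquad\text{for all }n\ge3.
\]
The infimum is over all estimators, which may depend on $P$. If $L\ge3$, one can take $P$ uniform on the cube.
\end{Theorem}

The proof is in Appendix~\ref{app:lower} and gives $d_0$ explicitly. For $L\ge3$, let $(s,s')=(s_\ell,s_{\ell+1})$ be a pair of internal layers attaining $s_*$. Then $d_0=(r+1)q$, where $r=\lceil s'/(s(1-s'))\rceil$ and $q$ is the least odd integer with $q\ge3s/(1-s)$. Theorems~\ref{th:bayes} and~\ref{th:lower} together show that the minimax risk is of exact order $\epsilon_n^2$.

\subsection{Examples}

\subsubsection{Finite dimensional internal layers}
If $T_\ell$ has rank $m^*_\ell$, take $\lambda=1/n$ in Theorem~\ref{th:erm}. With $m_1^*=\dx$ and $m^*_{L+1}=1$, this recovers Suzuki's parametric bound $Cn^{-1}\log n\sum_\ell(m_\ell^*+1)(m^*_{\ell+1}+1)$.

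\subsubsection{Equal decay rates}
If $L\ge3$ and all $s_\ell=s$, the minimax rate is $n^{-1/(1+2s-s^2)}$. For $s=1/2$ it is $n^{-4/7}$, whereas the earlier bound is $n^{-1/2}\log n$ and the kernel rate is $n^{-2/3}$. As $s\to1$ the exponent tends to $1/2$, whereas the earlier one tends to $1/3$.

\subsubsection{One internal layer}
For $L=2$, kernel regression with the true kernel has risk $O(n^{-1/(1+s_2)})$. Theorem~\ref{th:lower} shows that, for the worst input distribution, not knowing the kernel costs exactly a factor $(\log n)^{1/(1+s_2)}$.

\subsubsection{No assumption on the eigenvalues}
\begin{Corollary}\label{cor:free}
Under Assumption~\ref{ass:norm} alone, with a constant that also depends on $\dx$,
\[
\EE\|\fhat_\Pi-\ftrue\|^2\le Cn^{-1/(2-4/(\dx+2)^2)}=o(n^{-1/2}).
\]
\end{Corollary}
\begin{proof}
By induction, $|F_\ell(x,\tau)-F_\ell(x',\tau)|\le R^\ell\|x-x'\|_\infty$. Approximating every feature by a function that is constant on each of $k^{\dx}$ subcubes gives $\sum_{j>k^{\dx}}\mu_j^{(\ell)}\le Ck^{-2}$. Hence $\mu^{(\ell)}_j\le Cj^{-1-2/\dx}$, which is Assumption~\ref{ass:decay} with $s_\ell=\dx/(\dx+2)$. Apply Theorem~\ref{th:bayes}.
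\end{proof}
In particular, Theorem~\ref{th:lower} fails when all $s_\ell$ exceed $\dx/(\dx+2)$, so a condition on $\dx$ cannot be avoided there.

\section{Relations to existing work}

The model, the layerwise kernels and the use of the degree of freedom to select nodes are due to \citet{suzuki2017}, who built on the kernel quadrature of \citet{bach2017}. Spectral pruning \citep{suzuki2018pruning} develops these ideas for trained networks, and its variance term is again the product of adjacent compressed widths. \citet{suzuki2020} transfer compression bounds to the uncompressed network, and obtain refinements when the weight matrices are also nearly of low rank. \citet{li2026} bound the generalization gap by sums of widths multiplied by effective dimensions of the features. We are not aware of an earlier bound of the form \eqref{eq:new}, or of a matching lower bound for this model.

Bounds based on norms alone are of order $n^{-1/2}$ up to logarithms \citep{golowich2018,barron2018}. \citet{chen2024} studies the union of the function spaces generated by such hierarchies of kernels. \citet{nakhleh2026} bound the entropy of deep variation spaces and show that depth adds almost nothing when $\dx=1$. For one internal layer and no eigenvalue condition, the sharp entropy exponent is due to \citet{siegel2024}. The optimal rates of \citet{zhou2026} concern the neural tangent regime, where the kernel is fixed in advance.

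Several of our tools are known. We select nodes by the spectral sparsification of \citet{batson2012}, in the form given by \citet{cohen2016}. Besides multilevel Monte Carlo, the construction \eqref{eq:unit} is related to the combination of chaining and random sampling used for the entropy of convex hulls \citep{carl1999}. The oracle inequality in Lemma~\ref{lem:oracle} is the standard one for tempered posteriors \citep{zhang2006,alquier2020}. Sparse networks and adaptive tempered posteriors have been analyzed for smoothness classes by \citet{schmidt2020} and \citet{castillo2024}. The lower bound uses Fano's inequality and the Radon transform description of ReLU layers \citep{ongie2020}.

\section{Conclusion and future work}

The cost of learning a deep network in integral form is set by the worst pair of adjacent layers, through the product $(1-s_\ell)(1-s_{\ell+1})$. We have matched upper and lower bounds up to constants for all depths and all decay rates, provided $\dx\ge d_0$.

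Three questions remain. First, we have not determined the rate for $\dx<d_0$, and we do not claim that Corollary~\ref{cor:free} is sharp. Second, our estimators are not the dense, norm-constrained ones of \citet{suzuki2017}. We do not know whether those, or any efficient algorithm, attain the optimal rate. Third, we have not optimized the dependence of the constants on $L$.

\appendix

\section{Proof of Theorem~\ref{th:approx}}\label{app:approx}

\subsection{Selection of nodes}

We use the following result of \citet{cohen2016}, which extends \citet{batson2012}.

\begin{Proposition}\label{prop:cnw}
For every real matrix $X$, $k\ge1$ and $\varepsilon\in(0,1/2)$, there is a diagonal matrix $\Delta$ with $O(k/\varepsilon^2)$ nonzero entries such that
$\|X^\top\Delta^2X-X^\top X\|_\op\le\varepsilon(\|X\|_\op^2+\|X\|_{\mathrm F}^2/k)$. The implied constant is absolute.
\end{Proposition}

\begin{Lemma}\label{lem:select}
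Let $\phi$ be a bounded measurable map from a probability space $(\calT,Q)$ to a separable Hilbert space $H$. Let $T=\int\phi\otimes\phi\,\dd Q$, $\lambda>0$ and $\Nb=1+\Tr[T(T+\lambda)^{-1}]$.

(a) There are at most $c_0\Nb$ points $\tau_i$ and weights $w_i>0$, where $c_0\ge1$ is absolute, such that $\frac12\le\sum_iw_i\le\frac32$ and
\[
\tfrac12(T+\lambda)\preceq\sum_iw_i\,\phi(\tau_i)\otimes\phi(\tau_i)+\lambda\preceq\tfrac32(T+\lambda).
\]

(b) If $\psi_1,\dots,\psi_m\in H$ satisfy $\sum_i\psi_i\otimes\psi_i+\lambda\succeq\frac12(T+\lambda)$, then for every $g=\int h\phi\,\dd Q$ there is $v\in\Real^m$ with
$\|g-\sum_iv_i\psi_i\|_H^2+\lambda|v|^2\le2\lambda\|h\|^2_{L_2(Q)}$.
\end{Lemma}

\begin{proof}
(a) Let $u(\tau)=((T+\lambda)^{-1/2}\phi(\tau),1)\in H\oplus\Real$ and $K=\int u\otimes u\,\dd Q$. This operator is positive and its two diagonal blocks have norm at most $1$, so $\|K\|_\op\le2$. Also $\Tr K=\Nb$. By the law of large numbers in Hilbert--Schmidt norm, some finite average $K'$ of operators $u(\tau)\otimes u(\tau)$ has $\|K'-K\|_\op\le1/4$ and $\Tr K'\le2\Nb$. Apply Proposition~\ref{prop:cnw} in the span of these vectors, with $k=\lceil\Nb\rceil$ and $\varepsilon=1/17$. We get $O(\Nb)$ points and weights with $\|\sum_iw_iu(\tau_i)\otimes u(\tau_i)-K\|_\op\le1/2$. The two diagonal blocks of this inequality are the two claims.

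(b) The minimum over $v$ of the left side is $\lambda\langle g,(\sum_i\psi_i\otimes\psi_i+\lambda)^{-1}g\rangle_H$, which is at most $2\lambda\langle g,(T+\lambda)^{-1}g\rangle_H$. Write $g=Yh$, so that $T=YY^*$, and use $Y^*(YY^*+\lambda)^{-1}Y\preceq I$.
\end{proof}

Fix $\lambda\in(0,1]$. For $2\le\ell\le L$, apply Lemma~\ref{lem:select}(a) to $\phi_\ell$ with $H=L_2(P)$, and let $M=\lceil c_0\Nb_\ell(\lambda)\rceil$. Split each node of weight $w$ into $\lceil Mw\rceil$ copies of equal weight. Then add nodes of weight zero until there are exactly $m_\ell=3M$ nodes $\tau_{\ell,i}$. All weights $w_i$ are now at most $1/M$. Let $c_{\ell,i}$ be the least number in $\{1,\frac12,\frac14,\dots\}$ with $c_{\ell,i}^2\ge\max\{w_i,\lambda/M\}$. Put
\[
\psi_{\ell,i}=c_{\ell,i}\,\phi_\ell(\cdot,\tau_{\ell,i}),\qquad\psi_\ell=(1,\psi_{\ell,1},\dots,\psi_{\ell,m_\ell}).
\]
Since $w_i\le c_{\ell,i}^2\le4w_i+4\lambda/M$ and the features are bounded by $B$, we have
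\begin{gather}
\Nb_\ell(\lambda)\le m_\ell\le C\Nb_\ell(\lambda),\qquad \lambda/m_\ell\le c_{\ell,i}^2\le12/m_\ell,\label{eq:scales}\\
\tfrac12(T_\ell+\lambda)\preceq\sum_i\psi_{\ell,i}\otimes\psi_{\ell,i}+\lambda\preceq C(T_\ell+\lambda).\label{eq:sandwich}
\end{gather}
By Lemma~\ref{lem:select}(b), for each $\tau\in\calT_{\ell+1}$ there is a vector $v_\ell(\tau)$, with first coordinate $b_\ell(\tau)$, such that
\begin{equation}\label{eq:target}
|v_\ell(\tau)|\le C,\qquad\|F_\ell(\cdot,\tau)-v_\ell(\tau)\cdot\psi_\ell\|^2\le C\lambda .
\end{equation}
For $\ell=1$, take $\psi_1=(1,x)$ and $v_1(\tau)=(b_1(\tau),(h_1(\tau,j)Q_1(j))_j)$. Then \eqref{eq:target} holds with no error. Finally, set $m_{L+1}=1$.

\subsection{Multilevel randomization}\label{app:multi}

We build a random network \eqref{eq:net} layer by layer, with the numbers $m_\ell$ and scales $c_{\ell,i}$ just chosen. Suppose that $z_\ell$ has been built. Define the deterministic matrix and the tolerances
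\[
\Lambda_\ell=\EE\int z_\ell z_\ell^\top\,\dd P,\qquad t_{\ell,k}=\lambda m_{\ell+1}2^{-k}(k+1)^{-4}.
\]
For each target vector $v=v_\ell(\tau)$ and each $k\ge0$, we will choose a law $\rho_{\ell,k}(v)$ such that
\begin{equation}\label{eq:law}
\EE_{V\sim\rho_{\ell,k}(v)}\,(V-v)^\top\Lambda_\ell(V-v)\le Ct_{\ell,k}.
\end{equation}
In the unit $U_{\ell+1,i}$, draw $V_k,V_k'\sim\rho_{\ell,k}(v_\ell(\tau_{\ell+1,i}))$ and $\zeta_k\sim\mathrm{Bernoulli}(p_k)$. For $\ell=L$, draw the output vector from $\rho_{L,0}(v_L(1))$. All draws are independent. The induction hypothesis is
\begin{equation}\label{eq:ind}
\EE\|u\cdot(z_\ell-\psi_\ell)\|^2\le C\lambda|u|^2\quad\text{for every deterministic vector }u.
\end{equation}
It holds for $\ell=1$ because $z_1=\psi_1$.

\begin{Lemma}\label{lem:step}
Suppose that \eqref{eq:ind} holds at layer $\ell$.

(a) If $\ell\ge2$, the eigenvalues of $\Lambda_\ell$ satisfy $\mu_1(\Lambda_\ell)\le C$ and $\mu_{j+1}(\Lambda_\ell)\le C(\mu_j^{(\ell)}+\lambda)$ for $1\le j\le m_\ell$.

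(b) Suppose that \eqref{eq:law} also holds. If $\ell<L$, then \eqref{eq:ind} holds at layer $\ell+1$. If $\ell=L$, then $\EE\|f-\ftrue\|^2\le C\lambda$.
\end{Lemma}

\begin{proof}
(a) By \eqref{eq:ind}, $\Lambda_\ell\preceq2\int\psi_\ell\psi_\ell^\top\dd P+C\lambda I$. The Gram matrix on the right has trace at most $1+12B^2$. Deleting its first row and column leaves a matrix with the same nonzero eigenvalues as $\sum_i\psi_{\ell,i}\otimes\psi_{\ell,i}$. The claim follows from \eqref{eq:sandwich} and Cauchy interlacing.

(b) Write $z=z_\ell$, $m=m_{\ell+1}$ and $t_k=t_{\ell,k}$. For a target $v=v_\ell(\tau)$, let $G=v\cdot z$. By \eqref{eq:target} and \eqref{eq:ind},
\begin{equation}\label{eq:G}
\EE\|G-F_\ell(\cdot,\tau)\|^2\le C\lambda .
\end{equation}
If $V\sim\rho_{\ell,k}(v)$ is independent of $z$, then \eqref{eq:law} says that $\EE\|V\cdot z-G\|^2\le Ct_k$. Since $t_{L,0}=\lambda$, this settles the case $\ell=L$.

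Let $\ell<L$ and consider the unit $U$ with target $v$. Put $\zeta_0=1$ and
\[
\Delta_0=\eta(V_0\cdot z)-\eta(G),\qquad\Delta_k=\eta(V_k\cdot z)-\eta(V'_{k-1}\cdot z)\quad(k\ge1).
\]
Then $U-\eta(G)=\sum_{k\ge0}\zeta_k\Delta_k/p_k$, and the summands are independent given $z$. Since $\eta$ is $1$-Lipschitz,
\[
\sum_{k\ge0}\EE\|\zeta_k\Delta_k/p_k\|^2\le Ct_0+C\sum_{k\ge1}\frac{t_{k-1}}{p_k}
\le C\lambda m\Bigl(1+\sum_{k\ge1}\frac{(k+1)^2}{k^4}\Bigr)\le C\lambda m .
\]
The conditional mean of the sum over $k\le K$ telescopes to $\EE[\eta(V_K\cdot z)\mid z]-\eta(G)$, whose mean square norm is at most $Ct_K\to0$. Hence the series converges in mean square, and
\begin{equation}\label{eq:unbiased}
\EE[U-\eta(G)\mid z]=0,\qquad\EE\|U-\eta(G)\|^2\le C\lambda m .
\end{equation}

Now index the units by $i$, and write $c_i=c_{\ell+1,i}$ and $\tau_i=\tau_{\ell+1,i}$. The constant coordinate cancels, so
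\[
u\cdot(z_{\ell+1}-\psi_{\ell+1})=\sum_{i=1}^mu_ic_i\bigl(U_i-\eta(G_i)\bigr)+\sum_{i=1}^mu_ic_i\bigl(\eta(G_i)-\eta(F_\ell(\cdot,\tau_i))\bigr).
\]
Given $z$, the terms of the first sum are independent and centered. By \eqref{eq:unbiased} and \eqref{eq:scales}, its mean square norm is at most $C\lambda m\sum_iu_i^2c_i^2\le C\lambda|u|^2$. By the Cauchy--Schwarz inequality and \eqref{eq:G}, that of the second sum is at most $C\lambda|u|^2\sum_ic_i^2\le C\lambda|u|^2$.
\end{proof}

\subsection{Sparse weights}

We now take each $\rho_{\ell,k}(v)$ to be a point mass. For $\ell=1$ we use $v$ itself, which has $n_{1,k}=\dx+1$ coordinates.

Let $\ell\ge2$. By Lemma~\ref{lem:step}(a), \eqref{eq:scales} and \eqref{eq:mono}, for every $t>0$,
\[
\Tr[\Lambda_\ell(\Lambda_\ell+t)^{-1}]\le1+C\sum_j\min\{1,\mu_j^{(\ell)}/t\}+Cm_\ell\min\{1,\lambda/t\}\le C\Nb_\ell(t).
\]
Put $m'=m_\ell+1$. Apply Lemma~\ref{lem:select} with regularization $t_{\ell,k}$ to the map $j\mapsto\sqrt{m'}\Lambda_\ell^{1/2}e_j$, where $j$ is uniform on the $m'$ coordinates. The associated operator is $\Lambda_\ell$, and $g=\Lambda_\ell^{1/2}v$ is represented by $h(j)=\sqrt{m'}v_j$, which has norm $|v|$. We obtain a vector $\tilde v=\sum_iu_i\sqrt{m'w_i}\,e_{j_i}$ with at most $C\Nb_\ell(t_{\ell,k})$ nonzero entries and $|u|^2\le2|v|^2$. It satisfies
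\[
(\tilde v-v)^\top\Lambda_\ell(\tilde v-v)\le2t_{\ell,k}|v|^2,\qquad|\tilde v|\le\sqrt{3m'}\,|v|.
\]
Use the sparser of $\tilde v$ and $v$. Then \eqref{eq:law} holds, and the number of nonzero entries is at most
\[
n_{\ell,k}=C\min\{\Nb_\ell(\lambda),\Nb_\ell(t_{\ell,k})\}.
\]
By induction, Lemma~\ref{lem:step} gives $\EE\|f-\ftrue\|^2\le C\lambda$.

A unit uses on average at most $2p_k$ vectors of level $k$. Each nonzero entry of such a vector produces one parameter for every node of the unit that it reads. That number of nodes has mean $1+2\sum_{k\ge1}p_k\le2$, and it is independent of the gates of the next layer. Therefore
\[
\EE S(f)\le4\sum_{\ell=1}^Lm_{\ell+1}\sum_{k\ge0}p_kn_{\ell,k}.
\]
Write $m=m_{\ell+1}$. The inner sum is at most $C\Nb_\ell(\lambda)$. Also, \eqref{eq:mono} gives $\Nb_\ell(t_{\ell,k})\le2^k(k+1)^4\Nb_\ell(\lambda m)$ and $\Nb_\ell(\lambda)\le m\Nb_\ell(\lambda m)$. Splitting the sum at $k=\log_2m$, we get
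\[
\sum_kp_kn_{\ell,k}\le C\Nb_\ell(\lambda m)\sum_{k\le\log_2m}(k+1)^2+\frac Cm\Nb_\ell(\lambda)\le C\Nb_\ell(\lambda m)\log^3(em).
\]
With \eqref{eq:scales}, this proves $\EE S(f)\le C\Gamma(\lambda)$.

Under Assumption~\ref{ass:decay}, for $\ell\ge2$ and $s=s_\ell$, the series $\sum_k2^{-k(1-s)}(k+1)^{4s-2}$ converges. Since $m\le C\lambda^{-s_{\ell+1}}$,
\begin{equation}\label{eq:count}
m\sum_kp_kn_{\ell,k}\le C(m+m^{1-s}\lambda^{-s})\le C\lambda^{-(s_\ell+s_{\ell+1}-s_\ell s_{\ell+1})}.
\end{equation}
The first layer contributes at most $C\lambda^{-s_2}$. Hence $\EE S(f)\le C\lambda^{-s_*}$.

Consider the three random variables $\|f-\ftrue\|^2$, $S(f)$ and $\sum_{\ell=2}^L(\text{width of layer }\ell)/m_\ell$. Each exceeds five times its mean with probability at most $1/5$. With probability at least $4/5$, no gate of level above $\lceil\log_2(5\sum_\ell m_\ell)\rceil$ is on. So some realization $f^*$ has all four good properties. Since $m_\ell\le C/\lambda$, its factors $1/p_k$ are at most $C\lambda^{-3/2}$ and its weight vectors have norm at most $C\lambda^{-1/2}$. Its parameters are therefore bounded by $C\lambda^{-2}$. \qed

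\section{Convergence rate for the Bayes estimator}\label{app:bayes}

\subsection{An oracle inequality}

Let $\calR_n(f)=\sum_i\{(y_i-[f](x_i))^2-(y_i-\ftrue(x_i))^2\}$. For fixed $f$ we have $\EE\calR_n(f)=n\|[f]-\ftrue\|^2\le n\|f-\ftrue\|^2$.

\begin{Lemma}\label{lem:oracle}
For every prior $\Pi_0$ and every data-dependent probability measure $\hat\rho$,
\[
\frac{\beta n}4\,\EE\int\|[f]-\ftrue\|^2\,\dd\hat\rho\le\EE\Bigl[\beta\int\calR_n\,\dd\hat\rho+\KL(\hat\rho\,\|\,\Pi_0)\Bigr].
\]
\end{Lemma}

\begin{proof}
Let $\Delta=[f]-\ftrue$, so that $|\Delta|\le2B$. One summand of $\calR_n$ is $\Delta^2-2\xi\Delta$. We have $2\beta\sigma^2\le1/2$ and $\beta\Delta^2/2\le1$, so
\[
\EE_\xi e^{-\beta(\Delta^2-2\xi\Delta)}=e^{-\beta(1-2\beta\sigma^2)\Delta^2}\le e^{-\beta\Delta^2/2}\le1-\beta\Delta^2/4 .
\]
Hence $\EE\int\exp(\beta n\|\Delta\|^2/4-\beta\calR_n)\,\dd\Pi_0\le1$. Now apply the inequality $\int g\,\dd\hat\rho\le\KL(\hat\rho\|\Pi_0)+\log\int e^g\,\dd\Pi_0$, followed by Jensen's inequality.
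\end{proof}

The tempered posterior minimizes $\beta\int\calR_n\,\dd\rho+\KL(\rho\|\Pi)$ over $\rho$. So, for every deterministic $\rho$,
\begin{equation}\label{eq:pac}
\EE\int\|[f]-\ftrue\|^2\,\Pi(\dd f\mid\calD_n)\le4\int\|f-\ftrue\|^2\,\dd\rho+\frac{4\,\KL(\rho\|\Pi)}{\beta n}.
\end{equation}

\subsection{Proof of Theorem~\ref{th:bayes}}

Let $\rho$ be the law of the random network of Appendix~\ref{app:multi}, with the following choices. The precisions are $A_1=1$ and $A_\ell=\lceil(\lambda m_{\ell+1})^{-s_\ell}\rceil$ for $\ell\ge2$. Writing $\omega=2^{-k}/A_\ell$ and $t=t_{\ell,k}$, we take
\[
\rho_{\ell,k}(v)=N\bigl(v,\ \omega t(\Lambda_\ell+t)^{-1}\bigr).
\]
Let $H_{\ell,k}=\log\det(I+\Lambda_\ell/t)$. The left side of \eqref{eq:law} equals $\omega t\,\Tr[\Lambda_\ell(\Lambda_\ell+t)^{-1}]$, which is at most $\omega tH_{\ell,k}$. The formula for the divergence between Gaussians gives
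\begin{equation}\label{eq:klg}
\KL\bigl(\rho_{\ell,k}(v)\,\|\,N(0,\omega I)\bigr)\le\tfrac12\bigl(|v|^2/\omega+H_{\ell,k}\bigr).
\end{equation}

\noindent\textbf{Step 1} (the first layer).
The matrix $\Lambda_1$ has size $\dx+1$ and bounded norm. Thus \eqref{eq:law} holds, and \eqref{eq:klg} is at most $C2^k\log(e/\lambda)$.

\medskip\noindent\textbf{Step 2} (layers $\ell\ge2$).
Assume \eqref{eq:ind} at layer $\ell$ and let $s=s_\ell$. Since $m_\ell\le C\lambda^{-s}$, we have $\lambda\le Cj^{-1/s}$ for $j\le m_\ell+1$. Lemma~\ref{lem:step}(a) then gives $\mu_j(\Lambda_\ell)\le Cj^{-1/s}$ for all $j$. As $s<1$,
\[
H_{\ell,k}\le\int_0^\infty\log(1+Cu^{-1/s}/t)\,\dd u\le Ct^{-s}\le CA_\ell2^{ks}(k+1)^{4s}\le C2^kA_\ell=C/\omega .
\]
So \eqref{eq:law} holds, and \eqref{eq:klg} is at most $C2^kA_\ell$. By induction and Lemma~\ref{lem:step}(b), $\int\|f-\ftrue\|^2\dd\rho\le C\lambda$.

\medskip\noindent\textbf{Step 3} (the total divergence).
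Under $\rho$, the integers $m_\ell$ and $A_\ell$ and the integers $J$ defining the scales are deterministic. By \eqref{eq:scales} they are at most $C/\lambda$, so each contributes at most $C\log(e/\lambda)$. The gates have the same law under $\rho$ and $\Pi$. A unit uses on average at most $2p_k$ vectors of level $k$, and $\sum_kp_k2^k<\infty$. The chain rule gives
\[
\KL(\rho\|\Pi)\le C\sum_{\ell=2}^Lm_{\ell+1}A_\ell+C\log(e/\lambda)\sum_{\ell=2}^Lm_\ell
\le C\lambda^{-s_*}+C\lambda^{-\max_\ell s_\ell}\log(e/\lambda).
\]
Here $m_{\ell+1}A_\ell\le m_{\ell+1}+m_{\ell+1}^{1-s_\ell}\lambda^{-s_\ell}$ is bounded as in \eqref{eq:count}. If $L\ge3$, then $s_*>\max_\ell s_\ell$, so the total is at most $C\lambda^{-s_*}$. If $L=2$, it is at most $C\lambda^{-s_2}\log(e/\lambda)$. Taking $\lambda=\epsilon_n^2$ in \eqref{eq:pac} proves the second inequality of the theorem. The first is Jensen's inequality. \qed

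\section{Convergence rate for the empirical risk minimizer}\label{app:erm}

Since $\|\fhat-\ftrue\|\le2B$, we may assume that $n$ exceeds a constant. Then, for $1/n\le\lambda\le1$, the network $f^*$ of Theorem~\ref{th:approx} belongs to $\mathcal F_n$ after padding with zeros.

Round the parameters of $\check f$ toward zero to multiples of $n^{-9L}$, and call the result $\tilde f$. Then $S(\tilde f)\le S(\check f)$. Each layer of a network in $\mathcal F_n$ multiplies $\max\{1,\|\cdot\|_\infty\}$ by at most $n^7$ and is $n^6$-Lipschitz in $\|\cdot\|_\infty$. Changing one layer at a time gives, on the support of $P$,
\[
|\tilde f-\check f|\le L(1+D_x)n^{7L}n^{-9L}\le(1+D_x)/n.
\]
It follows that $\EE|\calR_n(\tilde f)-\calR_n(\check f)|\le C$.

A network in $\mathcal F_n$ has at most $n^{8L}$ parameters, and a rounded parameter has at most $n^{13L}$ nonzero values. So at most $n^{21LS}$ rounded networks have exactly $S$ nonzero parameters. Hence there is a prior $\Pi_0$ on rounded networks with $-\log\Pi_0(f)\le22LS(f)\log n+\log2$. Apply Lemma~\ref{lem:oracle} to the point mass at $\tilde f$, and use the minimality of $\check f$:
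\begin{align*}
\frac{\beta n}4\EE\|[\tilde f]-\ftrue\|^2&\le\EE\bigl[\beta\calR_n(\check f)+22LS(\check f)\log n\bigr]+C\\
&\le\beta n\|f^*-\ftrue\|^2+22LS(f^*)\log n+C .
\end{align*}
Theorem~\ref{th:approx} gives the first claim of Theorem~\ref{th:erm}. For the second, use $S(f^*)\le C\lambda^{-s_*}$ with $\lambda=(\log n/n)^{1/(1+s_*)}$. \qed

\section{Proof of Theorem~\ref{th:lower}}\label{app:lower}

\subsection{Reductions}

It suffices to build functions that satisfy Assumptions~\ref{ass:norm} and~\ref{ass:decay} with \emph{some} constants independent of $n$, and to treat every $\sigma>0$. Indeed, replace $(h_\ell,b_\ell)$ by $(\alpha h_\ell,\alpha^\ell b_\ell)$. Since ReLU is homogeneous, this multiplies $F_\ell$ by $\alpha^\ell$ and $T_\ell$ by $\alpha^{2(\ell-1)}$. A small fixed $\alpha$ meets the prescribed constants, and multiplying $\ftrue$ by $\alpha^L$ is equivalent to changing $\sigma$.

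An affine change of the input is absorbed in the first layer, and surplus input coordinates are ignored. A bounded vector $u$ of fixed dimension can be passed through a layer by the features $\eta(\pm u_j)$. The kernel of such a layer has bounded rank and trace, so it satisfies Assumption~\ref{ass:decay} for any exponent. For $L\ge3$ we may therefore work with just two internal layers, whose exponents $s,s'$ satisfy $s_*=s+s'-ss'$.

In both cases we draw $\ftrue$ at random from the class, as a function of independent variables $\Theta_1,\Theta_2,\dots$, and bound the average risk. Superadditivity of mutual information, and comparison with the law of the data when $\ftrue=0$, give
\begin{equation}\label{eq:info}
\sum_jI(\Theta_j;\calD_n)\le I((\Theta_j)_j;\calD_n)\le\frac{n\,\EE\|\ftrue\|^2}{2\sigma^2}.
\end{equation}

\subsection{Two or more internal layers}

Let $q$ be the least odd integer with $s_0:=q/(q+3)\ge s$. Divide $[0,1]^q$ into $D=K^q$ equal cells, where $K\ge2$ is a power of two. A \emph{sign function} is a function with values $\pm1$ that is constant on each cell. Put $\delta=D^{-1/(2s)}$.

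\begin{Lemma}\label{lem:first}
Fix $\kappa\in(0,1)$ and give $[0,1]^q$ the uniform distribution. There are features $\varphi_i(x)=\eta(\omega_i\cdot x-b_i)$ with $|\omega_i|\le1$ and $|b_i|\le\sqrt q$, and a probability measure $Q$ on them, with the following properties.

(i) The eigenvalues of their kernel are at most $Cj^{-1/s}$.

(ii) For each sign function $u$ there is $\tilde u$ such that $\|\tilde u-u\|\le\kappa$ and $\delta\tilde u=\int h\varphi\,\dd Q$ with $\|h\|_{L_2(Q)}\le C$.

Here $C$ depends on $s$ and $\kappa$ but not on $D$.
\end{Lemma}

\begin{proof}
Start with the features $\phi(x;\omega,b)=\eta(\omega\cdot x-b)$, where $(\omega,b)$ has the uniform law $Q_0$ on $\mathbb S^{q-1}\times[-\sqrt q,\sqrt q]$. On a given cube of side $1/k$, the feature is affine except with probability at most $C/k$, and it is always within $C/k$ of a constant. Projecting on piecewise affine functions gives $\sum_{j>(q+1)k^q}\mu_j\le Ck^{-3}$. Thus $\mu_j\le Cj^{-1-3/q}=Cj^{-1/s_0}$.

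Next let $g\in C_c^\infty((0,1)^q)$, with Fourier transform $\hat g$, and put $g_\omega(y)=\int_\Real\hat g(t\omega)t^{q-1}e^{ity}\dd t$. Since $q$ is odd, Fourier inversion in polar coordinates shows that $g(x)$ is a constant multiple of $\int g_\omega(\omega\cdot x)\,\dd\omega$. The function $g_\omega$ is a real multiple of the $(q-1)$-th derivative of the Radon transform of $g$ in direction $\omega$, so it is supported in $(-\sqrt q,\sqrt q)$. Hence $g_\omega(y)=\int g_\omega''(b)\eta(y-b)\,\dd b$. It follows that $g=\int h\phi\,\dd Q_0$, where by Plancherel's theorem
\[
\|h\|^2_{L_2(Q_0)}=C\iint|\hat g(t\omega)|^2t^{2q+2}\,\dd t\,\dd\omega=C\int|\hat g(\xi)|^2|\xi|^{q+3}\dd\xi\le C\|\nabla^{(q+3)/2}g\|^2 .
\]

Fix $\chi\in C_c^\infty((0,1)^q)$ with $\|1-\chi\|\le\kappa/2$. Given a sign function $u$, multiply it on each cell by the rescaled copy of $\chi$, and call the result $g$. Then $\|g-u\|\le\kappa/2$, and $g$ is represented with $\|h\|^2\le CK^{q+3}=CD^{1/s_0}$.

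Apply Lemma~\ref{lem:select} to $\phi$ with $\lambda=cD^{-1/s_0}$, where $c$ is small in terms of $\kappa$. This gives at most $CD$ features $\phi_i$ and weights $w_i$, which do not depend on $u$. It also gives $\tilde u=\sum_iv_i\sqrt{w_i}\phi_i$ with $\|\tilde u-g\|\le\kappa/2$ and $|v|^2\le CD^{1/s_0}$. Let
\[
\alpha=D^{1/(2s_0)-1/(2s)}\le1,\qquad\varphi_i=\alpha\phi_i,\qquad Q(i)=w_i\Big/\sum_jw_j.
\]
Then $\delta\tilde u$ is represented with $\|h\|^2_{L_2(Q)}\le C\delta^2\alpha^{-2}|v|^2\le C$, which is (ii). The kernel has rank at most $CD$. For $j\le CD$, its $j$-th eigenvalue is at most
\[
C\alpha^2(j^{-1/s_0}+\lambda)\le CD^{-1/s}(D/j)^{1/s_0}\le Cj^{-1/s},
\]
because $1/s_0\le1/s$. This is (i).
\end{proof}

\noindent\textbf{Step 1} (the random function).
Let
\[
\gamma=\frac{s'}{s(1-s')},\qquad r=\lceil\gamma\rceil,\qquad M=\lfloor(D/2)^\gamma\rfloor,\qquad\kappa=\frac{2^{-r-3}}{r+1}.
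\]
The input $x=(x^{(0)},\dots,x^{(r)})$ is uniform on $([0,1]^q)^{r+1}$. The first internal layer is the uniform mixture of $r+1$ copies of the layer in Lemma~\ref{lem:first}, one for each block. By Weyl's inequalities, its eigenvalues are at most $Cj^{-1/s}$.

Since $D$ is a power of two, there are orthonormal sign functions $e_1,\dots,e_{D-1}$ of mean zero, namely the Walsh functions. Choose a set $\mathcal I$ of $M$ multi-indices $i=(i_1,\dots,i_r)$ in $\{1,\dots,D-1\}^r$. Let $\theta_{ij}$ and $\varepsilon_i$ $(i\in\mathcal I,\ j\le D)$ be independent uniform signs, and let $u_i$ be the sign function with value $\theta_{ij}$ on cell $j$. Put
\[
g_i=u_i(x^{(0)})+\sum_{k=1}^re_{i_k}(x^{(k)})-r .
\]
This equals $1$ when all $r+1$ signs are positive, and it is negative otherwise. Therefore
\begin{equation}\label{eq:and}
\eta(g_i)=2^{-r-1}\bigl(1+u_i(x^{(0)})\bigr)\prod_{k=1}^r\bigl(1+e_{i_k}(x^{(k)})\bigr).
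\end{equation}
Define $\tilde g_i$ by replacing each sign function in $g_i$ with its approximation from Lemma~\ref{lem:first}. Then $\|\tilde g_i-g_i\|\le2^{-r-3}$ and $\|\eta(\tilde g_i)\|\le2$.

The second internal layer consists of the $M$ features $\eta(\delta\tilde g_i)$ with the uniform measure. Its weights and biases are bounded by Lemma~\ref{lem:first}(ii). Its kernel has rank at most $M$ and trace at most $4\delta^2$, and $\delta^2\le M^{1-1/s'}$ by the choice of $M$. So for $j\le M$ its $j$-th eigenvalue is at most $4\delta^2/j\le4j^{-1/s'}$. Thus
\[
\ftrue=\frac1M\sum_i\varepsilon_i\,\eta(\delta\tilde g_i)=\epsilon\tilde F,\qquad
\epsilon=\frac{\delta}{\sqrt M},\qquad\tilde F=\frac1{\sqrt M}\sum_i\varepsilon_i\,\eta(\tilde g_i)
\]
belongs to the class. Let $F=M^{-1/2}\sum_i\varepsilon_i\eta(g_i)$. Averaging over the signs $\varepsilon_i$ gives
\begin{equation}\label{eq:close}
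\EE\|\tilde F\|^2\le4,\qquad\bigl(\EE\|\tilde F-F\|^2\bigr)^{1/2}\le2^{-r-3}.
\end{equation}

\noindent\textbf{Step 2} (decoding).
The $MD$ functions $\Xi_{ij}=\sqrt D\,1\{x^{(0)}\in\text{cell }j\}\prod_ke_{i_k}(x^{(k)})$ are orthonormal. By \eqref{eq:and},
\[
|\langle F,\Xi_{ij}\rangle|=2^{-r}(MD)^{-1/2}\,1\{\theta_{ij}=1\}.
\]
Given an estimator $\fhat$, let $\Fhat=\fhat/\epsilon$. Guess that $\theta_{ij}=1$ exactly when $|\langle\Fhat,\Xi_{ij}\rangle|>2^{-r-1}(MD)^{-1/2}$. If $\bar p$ is the expected fraction of wrong guesses, Bessel's inequality gives $\EE\|\Fhat-F\|^2\ge4^{-r-1}\bar p$.

Suppose that
\begin{equation}\label{eq:budget}
2n\epsilon^2/\sigma^2\le MD/10 .
\end{equation}
Let $\mathsf h$ be the binary entropy. By Fano's inequality, concavity of $\mathsf h$, \eqref{eq:info} and \eqref{eq:close}, we have $\log2-\mathsf h(\bar p)\le1/10$. Since $\log2-\mathsf h(1/4)>0.13$, this forces $\bar p\ge1/4$. Hence $(\EE\|\Fhat-F\|^2)^{1/2}\ge2^{-r-2}$, and \eqref{eq:close} gives
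\[
\EE\|\fhat-\ftrue\|^2\ge4^{-r-3}\epsilon^2 .
\]

\noindent\textbf{Step 3} (choice of $D$).
We have $\epsilon^{-2}\asymp D^{1/s+\gamma}=D^{1/(s(1-s'))}$ and $MD\asymp D^{1+\gamma}\asymp\epsilon^{-2s_*}$. Consecutive admissible values of $D$ differ by the factor $2^q$. So the least admissible $D$ satisfying \eqref{eq:budget} has $\epsilon^2\ge cn^{-1/(1+s_*)}$. This proves the theorem for $L\ge3$.

\subsection{One internal layer}

Let $s=s_2$, $k=\lceil10s/(1-s)\rceil+1$ and $d_0=k(k+3)/2$. Let $z$ be uniform on the unit ball of $\Real^k$, and let $P$ be the law of the vector $x$ of all monomials of degree one and two in $z$. We identify functions of $x$ with functions of $z$.

\medskip\noindent\textbf{Step 1} (ridge bumps and test functions).
Let $M$ be large and $\delta=M^{-2/k}$. Put $\Phi(u)=\eta(1-u^2)$. Since $\Phi$ is not a polynomial on $(-2,2)$, there is $\chi\in C_c^\infty(-2,2)$ such that $\Psi=\chi^{(k)}$ satisfies $\int\Phi\Psi>0$. Note that $|\hat\Psi(t)|^2\le C|t|^{k-1}$. For $\nu=(\omega,b)$ uniform on $\mathbb S^{k-1}\times[-\frac12,\frac12]$, define
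\[
\Phi_\nu=\delta^{-1/2}\Phi\Bigl(\frac{\omega\cdot z-b}\delta\Bigr),\qquad
\Psi_\nu=\delta^{-1/2}\Psi\Bigl(\frac{\omega\cdot z-b}\delta\Bigr).
\]
The density of $\omega\cdot z$ is bounded, and it is continuous and positive on $(-1,1)$. So, for large $M$ and all $\nu$,
\[
\|\Phi_\nu\|\le C,\qquad\|\Psi_\nu\|\le C,\qquad\langle\Phi_\nu,\Psi_\nu\rangle\ge c_1>0 .
\]
Extend $g\in L_2(P)$ by zero outside the ball. As a function of $b$, $\langle g,\Psi_\nu\rangle$ is a convolution of the Radon transform of $g$ with a dilate of $\Psi$. Plancherel's theorem in $b$ and polar coordinates give
\begin{equation}\label{eq:frame}
\EE_\nu\langle g,\Psi_\nu\rangle^2\le C\delta\iint|\hat g(t\omega)|^2|\hat\Psi(\delta t)|^2\,\dd t\,\dd\omega\le C\delta^k\|g\|^2=CM^{-2}\|g\|^2 .
\end{equation}

\noindent\textbf{Step 2} (the random function).
The function $\delta^{5/2}\Phi_\nu=\eta(\delta^2-(\omega\cdot z-b)^2)$ is a ReLU node in $x$ with bounded weights. By the choice of $k$, $M^{(1-1/s)/2}\le\delta^{5/2}$, so $M^{(1-1/s)/2}\Phi_\nu$ is such a node too. Take $M$ of these nodes, with independent $\nu_i$, and give them the uniform measure. The kernel has rank at most $M$ and trace at most $CM^{1-1/s}$, so its eigenvalues are at most $Cj^{-1/s}$. Use independent uniform signs $\varepsilon_i$ as output weights. Then
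\[
\ftrue=M^{-1/(2s)}F,\qquad F=M^{-1/2}\sum_i\varepsilon_i\Phi_{\nu_i}.
\]
Let $G=M^{-1/2}\sum_i\varepsilon_i\Psi_{\nu_i}$. We have $\EE\|F\|^2\le C$, $\EE\|G\|^2\le C$ and $\EE\langle F,G\rangle\ge c_1$.

\medskip\noindent\textbf{Step 3} (a good estimator detects many nodes).
Let $\Fhat=M^{1/(2s)}\fhat$, and suppose that $\EE\|\Fhat-F\|^2\le c_2$ for a sufficiently small constant $c_2$. Then $\EE\|\Fhat\|^2\le C$ and $\EE\langle\Fhat,G\rangle\ge c_1/2$. For a constant $\kappa>0$, define
\[
\calJ=\bigl\{i:|\langle\Fhat,\Psi_{\nu_i}\rangle|>\kappa M^{-1/2}\|\Fhat\|\bigr\},\qquad
Z^2=\sum_{i\ne j}\langle\Psi_{\nu_i},\Psi_{\nu_j}\rangle^2 .
\]
By \eqref{eq:frame}, $\EE Z^2\le C$. The Gram matrix of the $\Psi_{\nu_i}$ has norm at most $C+Z$. Splitting $G$ according to $\calJ$ gives
\[
\langle\Fhat,G\rangle\le\|\Fhat\|\Bigl(\kappa+\sqrt{(C+Z)|\calJ|/M}\Bigr).
\]
Two applications of the Cauchy--Schwarz inequality, together with $|\calJ|\le M$, yield
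\[
c_1/2\le C\kappa+C(\EE|\calJ|/M)^{1/4}.
\]
Fixing $\kappa$ small, we obtain $\EE|\calJ|\ge c_3M$ for a constant $c_3>0$.

\medskip\noindent\textbf{Step 4} (the information needed).
If $\nu_i$ were independent of the data, then \eqref{eq:frame} and Markov's inequality would bound the probability of $i\in\calJ$ by $C/M$. The data processing inequality therefore gives
\[
I(\nu_i;\calD_n)\ge\Pr(i\in\calJ)\log(M/C)-\log2.
\]
Summing over $i$ and using \eqref{eq:info}, we get, for $M$ larger than a constant,
\[
\tfrac12c_3M\log M\le CnM^{-1/s}.
\]
This is false for $M=\lceil C_1(n/\log n)^{s/(1+s)}\rceil$ when $C_1$ is a sufficiently large constant. For that $M$, every estimator therefore satisfies
\[
\EE\|\fhat-\ftrue\|^2\ge c_2M^{-1/s}\ge c(\log n/n)^{1/(1+s)} .
\]
This completes the proof. \qed

\begin{thebibliography}{99}
\bibitem[Alquier and Ridgway(2020)]{alquier2020} P.~Alquier and J.~Ridgway. Concentration of tempered posteriors and of their variational approximations. \emph{Annals of Statistics}, 48, 2020.
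\bibitem[Bach(2017)]{bach2017} F.~Bach. On the equivalence between kernel quadrature rules and random feature expansions. \emph{Journal of Machine Learning Research}, 18, 2017.
\bibitem[Barron and Klusowski(2018)]{barron2018} A.~R. Barron and J.~M. Klusowski. Approximation and estimation for high-dimensional deep learning networks. arXiv:1809.03090, 2018.
\bibitem[Batson et~al.(2012)]{batson2012} J.~Batson, D.~A. Spielman, and N.~Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM Journal on Computing}, 41, 2012.
\bibitem[Caponnetto and De~Vito(2007)]{caponnetto2007} A.~Caponnetto and E.~De~Vito. Optimal rates for the regularized least-squares algorithm. \emph{Foundations of Computational Mathematics}, 7, 2007.
\bibitem[Carl et~al.(1999)]{carl1999} B.~Carl, I.~Kyrezi, and A.~Pajor. Metric entropy of convex hulls in Banach spaces. \emph{Journal of the London Mathematical Society}, 60, 1999.
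\bibitem[Castillo and Egels(2024)]{castillo2024} I.~Castillo and P.~Egels. Posterior and variational inference for deep neural networks with heavy-tailed weights. arXiv:2406.03369, 2024.
\bibitem[Chen(2024)]{chen2024} Z.~Chen. Neural Hilbert ladders: Multi-layer neural networks in function space. \emph{Journal of Machine Learning Research}, 25(109), 2024.
\bibitem[Cohen et~al.(2016)]{cohen2016} M.~B. Cohen, J.~Nelson, and D.~P. Woodruff. Optimal approximate matrix product in terms of stable rank. In \emph{ICALP}, 2016. arXiv:1507.02268.
\bibitem[Giles(2008)]{giles2008} M.~B. Giles. Multilevel Monte Carlo path simulation. \emph{Operations Research}, 56, 2008.
\bibitem[Golowich et~al.(2018)]{golowich2018} N.~Golowich, A.~Rakhlin, and O.~Shamir. Size-independent sample complexity of neural networks. In \emph{COLT}, 2018.
\bibitem[Heinrich(2001)]{heinrich2001} S.~Heinrich. Multilevel Monte Carlo methods. In \emph{Large-Scale Scientific Computing}, Springer, 2001.
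\bibitem[Li and Xu(2026)]{li2026} S.~Li and Y.~Xu. Pointwise generalization in deep neural networks. arXiv:2605.18598, 2026.
\bibitem[Nakhleh and Nowak(2026)]{nakhleh2026} J.~Nakhleh and R.~D. Nowak. Deep neural variation spaces: A unifying perspective on depth and complexity. arXiv:2607.05546, 2026.
\bibitem[Ongie et~al.(2020)]{ongie2020} G.~Ongie, R.~Willett, D.~Soudry, and N.~Srebro. A function space view of bounded norm infinite width ReLU nets: The multivariate case. In \emph{ICLR}, 2020.
\bibitem[Rhee and Glynn(2015)]{rhee2015} C.-H. Rhee and P.~W. Glynn. Unbiased estimation with square root convergence for SDE models. \emph{Operations Research}, 63, 2015.
\bibitem[Schmidt-Hieber(2020)]{schmidt2020} J.~Schmidt-Hieber. Nonparametric regression using deep neural networks with ReLU activation function. \emph{Annals of Statistics}, 48, 2020.
\bibitem[Siegel and Xu(2024)]{siegel2024} J.~W. Siegel and J.~Xu. Sharp bounds on the approximation rates, metric entropy, and $n$-widths of shallow neural networks. \emph{Foundations of Computational Mathematics}, 24, 2024.
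\bibitem[Suzuki(2017)]{suzuki2017} T.~Suzuki. Fast learning rate of deep learning via a kernel perspective. arXiv:1705.10182, 2017.
\bibitem[Suzuki et~al.(2018)]{suzuki2018pruning} T.~Suzuki, H.~Abe, T.~Murata, S.~Horiuchi, K.~Ito, T.~Wachi, S.~Hirai, M.~Yukishima, and T.~Nishimura. Spectral pruning: Compressing deep neural networks via spectral analysis and its generalization error. arXiv:1808.08558, 2018.
\bibitem[Suzuki et~al.(2020)]{suzuki2020} T.~Suzuki, H.~Abe, and T.~Nishimura. Compression based bound for non-compressed network: Unified generalization error analysis of large compressible deep neural network. In \emph{ICLR}, 2020.
\bibitem[Zhang(2006)]{zhang2006} T.~Zhang. From $\varepsilon$-entropy to KL-entropy: Analysis of minimum information complexity density estimation. \emph{Annals of Statistics}, 34, 2006.
\bibitem[Zhou et~al.(2026)]{zhou2026} J.~Zhou, P.~Wang, Y.~Lei, Y.~Ying, and D.-X. Zhou. Optimal rates for generalization of gradient descent methods with deep neural networks. arXiv:2606.06764, 2026.
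\end{thebibliography}

\end{document}
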